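\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\P}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ho}{\mathcal H^{\rm odd}}
\newcommand{\Mb}{\overline M_{0,b}}
\newcommand{\bg}{{\bf g}}
\newcommand{\Bog}{{\rm Bog}}
\newcommand{\Var}{{\rm Var}}

\title{The Kodaira Dimension of Hurwitz Spaces of Odd Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the Kodaira dimension, in each degree $n$ and for large genus, of the Hurwitz spaces of covers of $\P^1$ whose local monodromies are all $3$-cycles. For $n\le 4$ every component is unirational, in every genus. For $n\ge 5$ every component is of general type once the genus is large. In particular, icosahedral quintic covers of this kind have no rational parametrization in large genus, although simply branched quintic covers always have one.
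\end{abstract}

\subsection*{Introduction.}

Call a connected cover $C\to\P^1$ of degree $n$ {\sl odd} if each of its local monodromies is a $3$-cycle. Its monodromy group is then $A_n$, and it has $b=g+n-1$ branch points, where $g$ is the genus of $C$. These covers play the same role for the alternating group that simply branched covers play for the symmetric group. We write $\Ho_{n,g}$ for their coarse moduli space. The branch points are not ordered, and covers differing by an automorphism of the target are identified.

The topology of these spaces is well understood. Serre \cite{Se} related the spin lifting invariant of an odd cover to its theta characteristic. Fried \cite{Fr} showed that for $n\ge5$ and $g\ge1$ there are exactly two components, separated by this invariant. The map to $\mathcal M_g$ has also been studied when $n$ is large compared with $g$, see \cite{MV} and \cite{FMNP}.

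Much less is known about their birational geometry, which is what matters if one wants to write down covers in families. In genus zero, Mestre \cite{Me} found rational families of odd covers and used them to realize the double cover of $A_n$ as a Galois group. For simply branched covers, Hurwitz space is classically unirational in degrees up to five, in every genus. In the other direction, Farkas and Mullane \cite{FM} showed that the Hurwitz stack with {\sl ordered} branch points has maximal Kodaira dimension. The ordering is essential there, since their result includes trigonal covers. To our knowledge, the Kodaira dimension of $\Ho_{n,g}$ in large genus was not known for any $n\ge5$. We determine it for all $n$.

\subsection*{Outline and main results.}

In section 1 we attach a vector bundle on $\P^1$ to an odd cover and a representation of $A_n$. We show that it is nearly balanced for a general cover, and we measure how unbalanced it becomes on a small group of colliding branch points. In section 2 we write down the canonical class of a smooth compactification of $\Ho_{n,g}$.

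Section 3 produces two kinds of pseudoeffective classes, one from the Bogomolov expressions of our bundles and one from the Hodge index theorem. In section 4 we combine them and obtain the main result.

\begin{maintheorem}[General type]\label{main}
For every $n\ge5$ there is a number $g_0(n)$ such that every irreducible component of $\Ho_{n,g}$ is of general type for $g\ge g_0(n)$.
\end{maintheorem}

The same then holds for the locus in $\mathcal M_g$ of curves admitting an odd cover of degree $n$ (Corollary \ref{locus}). Section 5 shows that the bound on the degree is sharp.

\begin{maintheorem}[Low degree]\label{low}
For $n=3,4$ and every $g\ge0$, every irreducible component of $\Ho_{n,g}$ is unirational.
\end{maintheorem}

Several of our tools come from the study of simply branched covers. Patel \cite{Pa} used the Bogomolov expressions of the Tschirnhausen bundle and the bundle of quadrics to obtain effective classes on Hurwitz space. He then combined two such classes to cancel the divisor where two disjoint ramification points lie over the same point. We use both ideas. Van der Geer and Kouvidakis \cite{GK} studied how the first of these classes changes when the bundle is modified along the boundary. The bundles attached to arbitrary representations of the symmetric group appear in Castryck, Vermeulen and Zhao \cite{CVZ}.

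\subsection*{Notation and conventions.}

We work over $\C$, and divisor classes have rational coefficients. Until section 5 we fix $n\ge5$ and put $G=A_n$. The $3$-cycles form a single conjugacy class of $G$, of size $N=n(n-1)(n-2)/3$. We set
\[\nu=\frac1{9N}\le\frac1{180}.\]
All implied constants depend only on $n$. The fractional part of $x$ is $\{x\}$. The {\sl variance} of a finite list of numbers is the mean of the squared deviations from its mean.

\section{Invariants of an odd cover.}

\subsection{The bundles $E_\rho$.}
Let $\pi\colon X\to\P^1$ be the Galois closure of an odd cover, and let $\rho$ be a representation of $G$ on a space $V$ of dimension $r$. Put
\[E_\rho=(\pi_*\cO_X\otimes V)^G.\]
Write the eigenvalues of a $3$-cycle on $V$ as $e^{2\pi i\theta_k}$ with $\theta_k\in\{0,\frac13,\frac23\}$, and let $\mu_\rho$ be the mean of the $\theta_k$. Near a branch point $x_i$, the bundle $E_\rho$ has a frame consisting of flat sections multiplied by $(x-x_i)^{\theta_k}$. It therefore carries a flat logarithmic connection, also when the branch points move.

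We will not need $E_\rho$ to be balanced. A bound independent of the genus is enough. The next lemma is a genus zero instance of the isomonodromy arguments in \cite{BHH} and \cite{LL}.

\begin{lem}\label{gap}
Let $B$ be a ball in the space of $b$-tuples $(x_1,\dots,x_b)$ of distinct complex numbers. Let $E$ be a vector bundle on $\P^1\times B$ with a flat projective connection having logarithmic poles along the divisors $x=x_i$. Suppose the monodromy on a fiber is irreducible. Then on a general fiber, consecutive degrees in the splitting type of $E$ differ by at most $1$.
\end{lem}

\begin{proof}
Otherwise, after shrinking $B$, there is a nonzero proper subbundle $F$ such that all summands of $Hom(F,E/F)$ on the fibers have degree at most $-2$. Write its second fundamental form as $\sigma_0\,dx+\sum\sigma_i\,dx_i$. For $i\ge1$, the coefficient $\sigma_i$ is a section of $Hom(F,E/F)$ with at most a simple pole at $x_i$ and no other pole. So $\sigma_i=0$. The residue of $\sigma_0$ at $x_i$ is minus that of $\sigma_i$. Hence $\sigma_0\,dx$ has no poles, and it vanishes too. Thus $F$ is flat, contradicting irreducibility.
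\end{proof}

\subsection{The exponents of a cluster.}
A {\sl cluster} is a tuple $\bg=(g_1,\dots,g_j)$ of $3$-cycles, with arbitrary product. Choose general points $y_1,\dots,y_j\in\C$. Consider the free $\C[y]$-module of algebraic $V$-valued functions of $y$ which are locally bounded, are unbranched away from the $y_i$, and have monodromy $\rho(g_i)$ around $y_i$.

Each nonzero such function grows like $y^a$ at infinity, where $a\ge0$ has denominator dividing the order of $g_1\cdots g_j$. Choose a basis $f_1,\dots,f_r$ for which the sum of the growth orders $a_1,\dots,a_r$ is minimal. Then
\begin{equation}\label{frame}
\text{the vectors }y^{-a_k}f_k(y)\text{ converge to a basis of }V\text{ as }y\to\infty.
\end{equation}
Indeed, the limits are eigenvectors of the monodromy at infinity. A dependence among them would give one among those with $a_k$ in a single class modulo ${\bf Z}$, and this would let us lower the largest $a_k$ involved.

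We call the $a_k$ the {\sl exponents} of $\bg$ in $\rho$. They are determined by the dimensions of the spaces of functions of given growth, so they are additive in $V$, viewed as a representation of $\Gamma=\langle g_1,\dots,g_j\rangle$. They have two further properties:
\begin{enumerate}
\item The numbers $e^{2\pi ia_k}$ are the eigenvalues of $\rho(g_1\cdots g_j)$.
\item The mean of the $a_k$ is $j\mu_\rho$, because $\det(f_1,\dots,f_r)$ is a constant multiple of $\prod(y-y_i)^{r\mu_\rho}$.
\end{enumerate}
For a one-dimensional character of $\Gamma$, the exponent is the sum of the $j$ local exponents $\theta$.

\begin{defn}
Let $v_\rho(\bg)$ be the variance of the exponents, and put
\[v(\bg)=\sum_{\rho\text{ irreducible}}\frac{(\dim\rho)^2}{|G|}\,v_\rho(\bg).\]
Let $v_{\rho,1}$ and $v_1$ be these quantities for a cluster of length one. Define $s(\bg)=v(\bg)/v_1$ if $j\le4$, and $s(\bg)=0$ if $j\ge5$.
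\end{defn}

These numbers can be read off from the regular representation. Its exponents have mean $j/3$; call their variance $\Var(\bg)$. This variance can be computed in the regular representation of $\Gamma$.

We have $\mu_\rho=\frac13(1-\chi_\rho(g_1)/\dim\rho)$. By the orthogonality relations, the numbers $\mu_\rho$, weighted by $(\dim\rho)^2/|G|$, have variance $\nu$. Separating the variance within each $\rho$ from the variance of the means gives $\Var(\bg)=v(\bg)+j^2\nu$. So for $j\le 4$,
\begin{equation}\label{sformula}
s(\bg)=\frac{\Var(\bg)-j^2\nu}{2/27-\nu}.
\end{equation}

\begin{prop}\label{table}
We have the following lower bounds.
\[\begin{array}{l|c|c}
\text{cluster}&\Var\ge&s\ge\\ \hline
\text{pair},\ g_2=g_1&8/27&4\\
\text{pair},\ g_2=g_1^{-1}&2/9&108/37\\
\text{pair with disjoint supports}&4/27&2-6/(2N-3)\\
\text{noncommuting pair, product of order }3&7/54&58/37\\
\text{noncommuting pair, product of order }2&7/72&81/74\\
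\text{noncommuting pair, product of order }5&9/100&183/185\\
\text{triple},\ g_1=g_2=g_3&2/3&9\\
\text{triple with product central in }\Gamma&1/6&63/37\\
\text{any triple}&&22/37
\end{array}\]
The first six lines cover all pairs. Moreover $s>0$ for every cluster of length four.
\end{prop}

\begin{proof}
The last column follows from the middle one and \eqref{sformula}, using $\nu\le1/180$.

{\sl Pairs.} In the first two lines the exponents are $(0,\frac23,\frac43)$ and $(0,1,1)$. For disjoint supports the variances add.

If the supports share two letters, then $\Gamma=A_4$. A quarter of the regular representation consists of characters, and the rest consists of copies of the three-dimensional representation. If the product has order $3$, the characters have exponents $(0,\frac23,\frac43)$. The three-dimensional representation has exponents congruent to $0,\frac13,\frac23$, whose mean squared distance from $\frac23$ is at least $\frac2{27}$. This gives
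\[\Var\ge\tfrac14\cdot\tfrac8{27}+\tfrac34\cdot\tfrac2{27}=\tfrac7{54}.\]
If the product has order $2$, the corresponding lists are $(0,1,1)$ and $0,\frac12,\frac12$. This gives $\frac14\cdot\frac29+\frac34\cdot\frac1{18}=\frac7{72}$.

If the supports share one letter, then $\Gamma=A_5$ and the product is a $5$-cycle. The exponents are equidistributed among the classes $k/5$ modulo ${\bf Z}$, whose mean squared distance from $\frac23$ is $\frac{19}{225}$. The trivial representation has exponent $0$, rather than the nearer value $1$. This adds $\frac1{60}(\frac49-\frac19)$, for a total of $\frac9{100}$.

{\sl Triples.} Three equal elements have exponents $(0,1,2)$. In general, $\Gamma$ is the product of the alternating groups on its orbits. Suppose the product is central. If $\Gamma$ is abelian, an orbit carrying one, two or three of the $g_i$ contributes at least $\frac2{27}$, $\frac29$ or $\frac13$ respectively, so $\Var\ge\frac29$. If not, the $g_i$ on some orbit of size at least four have product $1$. All three must then lie on this orbit, and Riemann--Hurwitz forces $\Gamma=A_4$. The twelve exponents are integers with mean $1$, and one of them is $0$. Hence $\Var\ge\frac2{12}$.

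Any remaining triple has product of order $m\ge2$. The classes $k/m$ have mean squared distance at least $\frac2{27}$ from the integers. Taking the trivial representation into account, $\Var\ge\frac2{27}+\frac1{|G|}$. For $n=5$ this gives $s\ge\frac{22}{37}$. For $n\ge6$ we have $\nu\le\frac1{360}$, and so $s\ge\frac{53}{77}>\frac{22}{37}$.

{\sl Quadruples.} If $s=0$, the product acts as a scalar in every irreducible representation, so it is trivial. Then $4\mu_\rho$ is an integer for all irreducible $\rho$. The standard representation has $\mu_\rho=1/(n-1)$, so $n=5$. But the three-dimensional representations of $A_5$ have $\mu_\rho=\frac13$.
\end{proof}

\section{Compactifications.}

\subsection{The boundary.}
Fix a component $H$ of $\Ho_{n,g}$, with $b$ large. Let $\overline H$ be the normalization of $\Mb/S_b$ in $H$. It has a finite cover carrying a family of admissible $G$-covers \cite{ACV}.

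A point of $\overline H$ determines a stable $b$-pointed rational curve. For a node $e$ of this curve, let $j_e\le b/2$ be the number of marked points on its smaller side. The monodromies at those points form a cluster $\bg_e$, defined up to braiding and conjugation in $S_n$.

For a function $f$ of such clusters, let $\Delta[f]$ be the $\Q$-Cartier divisor on $\overline H$ given locally by $\sum_ef(\bg_e)\,{\rm div}(t_e)$. Here $t_e$ is the smoothing parameter of $e$ on $\Mb$. All our functions depend only on $j$ when $j\ge5$.

Put $\psi=\sum\psi_i$, which is a big class. The standard relations on $\Mb$ read
\begin{equation}\label{m0b}
K_{\Mb}+\Delta[1]=\psi-\Delta[1],\qquad\psi=\Delta[j^*],\qquad j^*:=\frac{j(b-j)}{b-1}.
\end{equation}

\subsection{The canonical class.}
Choose a smooth projective $Y$ with a birational morphism to $\overline H$. We may assume that outside a simple normal crossings divisor, $Y$ is an open subset of $H$ over which the branch set has no automorphisms.

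Let $D\subset Y$ be a prime divisor, with local equation $t$ at a general point. Going around $D$ permutes the branch points by some $\gamma\in S_b$, of order $d$. After setting $t=\tau^d$ we obtain a local map $\phi$ to $\Mb$. The element $\gamma$ acts on the stable curve $P_D$ over $\tau=0$.

\begin{defn}
The {\sl length} $\ell_e$ of a node of $P_D$ is $\frac1d\,{\rm ord}_\tau\,\phi^*t_e$. We let $a(D)$ be $\frac1d$ times the order of vanishing along $\tau=0$ of the determinant of
\[\phi^*\Omega^1_{\Mb}(\log\Delta[1])\longrightarrow\Omega^1(\log\tau).\]
\end{defn}

The coefficient of $D$ in $\Delta[f]$ is $\sum_e\ell_ef(\bg_e)$. Since $dt/t=d\cdot d\tau/\tau$, the first relation in \eqref{m0b} gives
\begin{equation}\label{KY}
K_Y=\psi-\Delta[1]+\sum_D(a(D)-1)D.
\end{equation}

\subsection{Ages.}\label{ages}
We bound $a(D)$ by the age of $\gamma$, as in the Reid--Tai method used in \cite{HM}. Suppose a logarithmic form on $\Mb$ is an eigenvector of $\gamma$ with eigenvalue $e^{2\pi i\theta}$, where $0\le\theta<1$. Then its pullback is divisible by $t^\theta$. So $a(D)$ is at least the sum of the numbers $\theta$ on the logarithmic cotangent space at $P_D$.

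That space contains the sum of the cotangent spaces to the moduli of the components of $P_D$. The quotient is the permutation representation on the nodes. The following contributions to $a(D)$ therefore add:
\begin{enumerate}
\item[(A1)] An orbit of $k$ nodes contributes $(k-1)/2$.
\item[(A2)] Two interchanged components, with $q$ special points each, contribute at least $(q-3)/2$.
\item[(A3)] A component on which $\gamma$ acts with order $m\ge4$ contributes at least $(m-3)/2$.
\end{enumerate}
For (A3), forget all special points except one free orbit. The eigenvalues on the cotangent space to $M_{0,m}$ are $\zeta^2,\dots,\zeta^{m-2}$, for a primitive $m$-th root of unity $\zeta$.

\section{Two families of pseudoeffective classes.}

\subsection{The Bogomolov class.}
For a bundle $F$ of rank $r$ on a family of curves with projection $p$, we normalize the Bogomolov expression as
\[\Bog(F)=p_*\left(\frac{c_1(F)^2}{r^2}-\frac{2\,ch_2(F)}r\right).\]
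This is the pushforward of minus the variance of the Chern roots.

\begin{prop}\label{bog}
There is a constant $c=c(n)$ such that $(1+c/b)\psi-\Delta[s]$ is an effective $\Q$-divisor class on $\overline H$.
\end{prop}

\begin{proof}
Pass to a normal finite cover $T$ of $\overline H$ carrying an admissible $G$-cover $X\to P\to T$ whose branch points $x_i$ and ramification points $R$ are sections. We freely discard subsets of codimension two in $T$. Fix an irreducible representation $\rho$ of dimension $r$, and an index $i$.

{\sl Step 1: the class upstairs.} Let $\widetilde E\subset V\otimes\cO_X$ be the subsheaf of sections whose component of exponent $\theta$ vanishes to order $3\theta$ along each $R$. On smooth fibers it is the pullback of $E_\rho$. The quotient is $\bigoplus_{R,k}\cO/\cO(-3\theta_kR)$. There are $|G|/3$ sections $R$ over $x_l$, each with $p_*R^2=-\psi_l/3$. Therefore
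\[\Bog(\widetilde E)=|G|\,v_{\rho,1}\,\psi.\]

{\sl Step 2: contraction.} Let $P_i\to T$ be the $\P^1$-bundle obtained by contracting, in each singular fiber, the side not containing $x_i$. Let $\varphi\colon X\to P_i$ be the induced map, and let $E$ be the reflexive hull of $(\varphi_*\cO_X\otimes V)^G$. We may assume $E$ is locally free.

The bundles $\varphi^*E$ and $\widetilde E$ agree away from the contracted curves. So their Bogomolov expressions differ by a combination of boundary divisors $\Sigma\subset T$. The coefficient of $\Sigma$ can be computed on any transverse disc through a general point.

Let $\bg_\Sigma$ be the contracted cluster. Choose the disc so that its branch points are $x=ty_1,\dots,ty_j$, with the $y_l$ constant and $t=\tau^{\ell_\Sigma}$. By \eqref{frame}, the functions $t^{a_k}f_k(x/t)$ form a frame of $E$ on a punctured neighborhood of $x=\tau=0$, and hence on a full neighborhood.

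On the other hand, $\widetilde E$ is framed by the $f_k(y)$ where $y=x/t$ is finite, and by the $y^{-a_k}f_k(y)$ near the nodes. Let $Z\subset X$ be the Cartier divisor defined by the ideal $(x,t)$. Comparing the frames, we find that near $Z$
\[\varphi^*E=\bigoplus_k\cO\ \subset\ \bigoplus_k\cO(a_kZ)=\widetilde E.\]
Since $Z^2=-|G|\ell_\Sigma$, we obtain
\begin{equation}\label{bogE}
\Bog(E)=v_{\rho,1}\,\psi-\sum_\Sigma v_\rho(\bg_\Sigma)\,\ell_\Sigma\,\Sigma.
\end{equation}

{\sl Step 3: effectivity.} Put $F=End(E)(-x_i)$ and $\mathcal A=p_*F$, and let $k$ be the rank of $\mathcal A$. Grothendieck--Riemann--Roch gives
\[r^2\Bog(E)=c_1(R^1p_*F)-c_1(\mathcal A).\]
The relative canonical class of $P_i$ is $-2x_i-\psi_i$. By duality, $(R^1p_*F)^\vee=\mathcal A(-\psi_i)$. It follows that
\begin{equation}\label{tors}
r^2\Bog(E)+2c_1(\mathcal A)-k\psi_i
\end{equation}
is the class of the torsion of $R^1p_*F$, which is effective.

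By Lemma \ref{gap}, the summands of $F$ on a general fiber have degree at most $r-2$. So $k\le r^3$, and $\mathcal A$ injects into $p_*(F/F(-rx_i))$. Now $E|_{x_i}$ is a sum of line bundles of classes $\theta_1\psi_i,\dots,\theta_r\psi_i$. Thus $p_*(F/F(-rx_i))$ is filtered by line bundles of classes $\beta\psi_i$ with $\beta\le r+1$. As $\psi_i$ is effective, so is $k(r+1)\psi_i-c_1(\mathcal A)$. Together with \eqref{tors}, this shows that
\[\Bog(E)+2r(r+1)\psi_i\quad\text{is effective.}\]

{\sl Step 4: averaging.} Substitute \eqref{bogE}. Average over $i$, and over $\rho$ with weights $r^2/|G|$. A side with at most four marked points is the contracted side for at least $b-4$ values of $i$. All other terms in the sum in \eqref{bogE} are nonnegative and may be dropped. So
\[\bigl(v_1+O(1/b)\bigr)\psi-(1-4/b)\,v_1\,\Delta[s]\]
is effective on $T$, and hence on $\overline H$.
\end{proof}

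\subsection{The Hodge index class.}
Proposition \ref{bog} is not quite enough. We will need a coefficient greater than $2$ for pairs with disjoint supports, and $s$ falls slightly short. We will also need to control degenerations in which the monodromy drops on a component carrying almost all branch points. A second inequality handles both problems.

Let $u$ be a function from the $3$-element subsets of $\{1,\dots,n\}$ to a Euclidean space. Assume that $|u|\le1$, that the values of $u$ sum to zero, and that their inner products are $S_n$-invariant. Give each ramification point $R$ of an admissible $G$-cover the {\sl charge} $u(R)$, obtained by applying $u$ to the support of its stabilizer. The total charge over each branch point is zero.

For a prime divisor $D\subset Y$, consider the dual graph of the admissible $G$-cover of $P_D$. An edge above a node $e$ with monodromy of order $m$ is given the resistance $\ell_e/m$. A {\sl flow} is a vector valued current on this graph whose net outflow at each vertex is the total charge on that component. Its {\sl energy} is the sum over the edges of the resistance times the squared norm of the current.

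\begin{defn}
We let $\cE_u(D)$ be $9/|G|$ times the least energy of a flow.
\end{defn}

\begin{prop}\label{hodge}
The class $\psi-\sum_D\cE_u(D)D$ is pseudoeffective on $Y$.
\end{prop}

\begin{proof}
By \cite{BDPP}, it is enough to show that the class has nonnegative degree on every curve $S$ through a general point. After a base change, $S$ carries a family of admissible $G$-covers with ramification sections. The vector valued divisor $\sum u(R)R$ has degree zero on the fibers. Its self-intersection is at least $-|G|(\psi\cdot S)/9$.

Add the vertical divisor which makes it orthogonal to all components of fibers. This raises the self-intersection by the sum, over the singular fibers, of the least energy of a flow; this is the usual electrical interpretation of the vertical correction \cite{Zh}. By the Hodge index theorem, applied to each coordinate, the result is nonpositive. So $|G|(\psi\cdot S)/9$ is at least the sum of these energies.

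Suppose $S$ meets $D_1,\dots,D_k$ at a point, with multiplicities $m_1,\dots,m_k$. The graph of $D_l$ is a contraction of the graph at this point. Each resistance at this point is $\sum_l m_l$ times the corresponding resistance for $D_l$, counted as zero for a contracted edge. A flow induces a flow on every contraction. Hence the least energy at this point is at least $\frac{|G|}9\sum m_l\cE_u(D_l)$, and the proposition follows.
\end{proof}

\subsection{Two choices of charges.}
For the first choice, index the coordinates by quadruples $(i_1,i_2,i_3,i_4)$ of distinct letters. To a subset $A$, assign the vector with coordinates
\[({\bf 1}_A(i_1)-{\bf 1}_A(i_2))\,({\bf 1}_A(i_3)-{\bf 1}_A(i_4)).\]
These vectors sum to zero and have squared norm $24(n-3)(n-4)$. The vectors of two disjoint subsets have inner product $144$. Let $u$ be the corresponding unit vectors.

Define $h(\bg)=4$ for a pair with equal supports, and
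\[h(\bg)=2+\frac{12}{(n-3)(n-4)}\]
for a pair with disjoint supports. Put $h(\bg)=0$ for all other clusters.

\begin{cor}\label{hcor}
The class $\psi-\Delta[h]$ is pseudoeffective on $Y$.
\end{cor}

\begin{proof}
Suppose a node $e$ cuts off a commuting pair, with charges $u_1,u_2$. Let $\Gamma$ be the group it generates and $m$ the order of its product. There are $|G|/|\Gamma|$ components above this tail. Each has total charge of norm $\frac13|\Gamma|\,|u_1+u_2|$, and has $|\Gamma|/m$ edges of resistance $\ell_e/m$.

By Cauchy--Schwarz, the edges above $e$ carry energy at least $\frac{|G|}9\ell_e|u_1+u_2|^2=\frac{|G|}9\ell_eh(\bg_e)$. Sum over $e$ and apply Proposition \ref{hodge}.
\end{proof}

For the second choice, index the coordinates by the $3$-element subsets themselves. Let $u'(A)$ be the standard basis vector of $A$ minus the average of all the basis vectors.

\section{The proof of Theorem \ref{main}.}

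\subsection{The weights.}
Put $\bar s=(20s+h)/21$. For a constant $\alpha$ slightly larger than $\frac12$, set
\[\alpha'=\alpha+\frac{20\alpha c}{21b}+\frac2b,\qquad w(\bg)=(1-\alpha')j^*-1+\alpha\,\bar s(\bg).\]

\begin{lem}\label{weights}
We can choose $\alpha$, depending only on $n$, so that the following hold for all large $b$.
\begin{enumerate}
\item For pairs: $w\ge2$ if $g_1=g_2$, and $w\ge1$ if $g_1,g_2$ commute. Otherwise $w\ge\frac23$, $\frac12$ or $\frac9{20}$, according as the product has order $3$, $2$ or $5$.
\item For triples: $w\ge3$ if the $g_i$ are equal, $w\ge1$ if the product is central in $\Gamma$, and $w\ge\frac{31}{40}$ always.
\item For $j\ge4$ we have $w\ge1$. For all clusters we have $w\ge j/10$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $j\le4$. There are finitely many such clusters, independently of $b$. At $\alpha=\frac12$, the limit of $w$ as $b\to\infty$ is $(j-2+\bar s)/2$. By Proposition \ref{table}, this limit satisfies all the stated inequalities strictly, except when $j=2$ and $g_1=g_2$.

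The only case requiring a calculation is that of disjoint supports. There we need $\bar s>2$, which is equivalent to $2N-3>10(n-3)(n-4)$. Three times the difference of the two sides is $2(n-5)(n-6)(n-7)+51$, which is positive.

For an equal pair, $w$ tends to $1+2\alpha$. So any $\alpha$ slightly larger than $\frac12$ works for $j\le4$.

Now let $j\ge5$. We may assume $\alpha'\le\frac{11}{20}$ and $j^*\ge\max(\frac92,\frac j2)$. Then $w\ge\frac9{20}j^*-1\ge\max(1,\frac j{10})$.
\end{proof}

\subsection{The key result.}

\begin{thm}\label{key}
If $b$ is large, then every prime divisor $D\subset Y$ satisfies
\[a(D)+\sum_e\ell_e\,w(\bg_e)+\frac1b\,\cE_{u'}(D)\ \ge\ 1.\]
\end{thm}

All terms on the left are nonnegative. We assume that their sum is less than $1$ and derive a contradiction. We first show that $P_D$ has one large component, and then examine a single cluster attached to it.

\subsubsection{The main component.}
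Since $a(D)<1$, (A1) shows that $\gamma^2$ fixes every node of $P_D$. It therefore preserves every component. By (A3), $\gamma$ has order at most $4$ on each component that it preserves. By (A2), interchanged components have at most four special points. It follows that $\gamma^{24}=1$, so every length satisfies $\ell_e\ge\frac1{24}$.

As $w\ge j/10$, we get $\sum j_e<240$. Thus $P_D$ has fewer than $120$ nodes, and one component $P_0$ carries more than $b-240$ marked points.

The element $\gamma$ preserves $P_0$, and we claim that it acts trivially there. Suppose not, and let $P_0$ have $q_0$ special points. The invariant part of the cotangent space to $M_{0,q_0}$ then has dimension at most $q_0/2$. Each remaining eigenvalue contributes at least $\frac14$ to $a(D)$, which is impossible for large $b$.

If $P_D=P_0$, then $\gamma=1$ and $\phi$ maps to $M_{0,b}$. The pulled back forms are then holomorphic, so $a(D)\ge1$. Hence $P_D$ has a node.

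\subsubsection{The monodromy on the main component.}
Let $X_0$ be a component of the $G$-cover above $P_0$, and let $G_0$ be its stabilizer. We claim that $G_0=G$.

If not, choose a subset $A$ whose $3$-cycles do not lie in $G_0$. For the charges $u'$, every ramification point on $X_0$ has $A$-coordinate $-1/\binom n3$. So the total charge of $X_0$ has norm at least $(b-240)/\binom n3$. It must leave through at most $120|G|$ edges, each of resistance at least $1/(24|G|)$.

Thus $\cE_{u'}(D)$ is at least a positive constant times $b^2$. For large $b$ this contradicts our assumption, and the claim follows.

\subsubsection{A cluster on the main component.}
Choose a coordinate $x$ placing three of the marked points of $P_0$ at $0,1,\infty$. As $t$ goes around $0$, the branch points trace out a braid supported in small discs about the nodes of $P_0$.

This braid preserves the isomorphism class of the cover, so it changes the monodromy representation by conjugation in $S_n$. It fixes all loops outside the discs, whose monodromies generate $G_0=A_n$. The centralizer of $A_n$ in $S_n$ is trivial. We conclude:
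\[\text{\sl The braid in each disc fixes the corresponding cluster.}\]

Fix a node $e$ on $P_0$, with cluster $\bg=(g_1,\dots,g_j)$, length $\lambda$ and weight $w$. Let $m$ be the denominator of $\lambda$. The component on the other side of $e$ has the coordinate $y=(x-\bar x)/t^\lambda$, where $\bar x$ is the mean of the $j$ branch points. Suppose it has $q\ge2$ special points besides $e$. The element $\gamma$ rotates it with order $m$, so $m\le q\le j$.

The moduli of this component are the elementary symmetric functions of degrees $2,\dots,q$ in these $q$ points, centered and taken up to scaling. The function of degree $i$ is $t^{-i\lambda}$ times a single valued function. So this component contributes
\begin{equation}\label{rot}
\sum_{i=2}^q\{-i\lambda\}
\end{equation}
to $a(D)$.

\subsubsection{Two branch points.}
Here the braid consists of $k=2\lambda$ half twists. If $k=1$, then $g_1=g_2$. If $k=2$, then $g_1$ and $g_2$ commute.

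In general $(g_1g_2)^k$ is central in $\Gamma$, because a full twist acts by conjugation by the product. For a noncommuting pair $\Gamma$ is $A_4$ or $A_5$, so $k$ is a multiple of the order of $g_1g_2$. Thus $k\ge3$, $4$ or $5$ when that order is $3$, $2$ or $5$.

In every case, Lemma \ref{weights} gives $\lambda w\ge1$.

\subsubsection{Three branch points.}
If $\lambda\ge\frac43$, then $\lambda w\ge\frac{31}{30}$. Since $m\le3$, four values remain.
\begin{itemize}
\item $\lambda=1$. If $q=3$, the braid is a full twist, so the product is central and $w\ge1$. If $q=2$, a further node cuts off a pair. The square of the difference of its two points is single valued, so that node has length at least $\frac12$. The two nodes contribute at least $\frac{31}{40}+\frac12\cdot\frac9{20}=1$.
\item $\lambda=\frac23$. Then \eqref{rot} equals $\frac23$, and $\lambda w>\frac13$.
\item $\lambda=\frac12$. Then $q=3$, because $j$ is odd. The square of the braid is a full twist, so $w\ge1$. The sum \eqref{rot} equals $\frac12$.
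\item $\lambda=\frac13$. The braid is that of $x^3=t$, and it fixes only triples with $g_1=g_2=g_3$. So $w\ge3$.
\end{itemize}
In each case the total is at least $1$.

\subsubsection{Four or more branch points.}
Now $w\ge1$, so it suffices to show that $\lambda+a(D)\ge1$. We may assume $\lambda<1$, and hence $m\ge2$.

If $q>m$, the term $i=m+1$ of \eqref{rot} equals $1-\lambda$.

If $q=m\ge4$, then \eqref{rot} equals $\frac{m-3}2+\lambda$. So $\lambda+a(D)\ge\frac{m-3}2+\frac2m\ge1$.

If $q=m\le3$, the $q$ special points form a single orbit. They are nodes, since $j>q$. By (A1), $\lambda+a(D)\ge\frac1m+\frac{m-1}2\ge1$.

All cases contradict our assumption, and Theorem \ref{key} is proved.\qed

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{m0b}, \eqref{KY} and the definition of $w$,
\begin{align*}
K_Y={}&\frac1b\psi+\frac{20\alpha}{21}\Bigl(\bigl(1+\tfrac cb\bigr)\psi-\Delta[s]\Bigr)+\frac\alpha{21}\bigl(\psi-\Delta[h]\bigr)+\frac1b\Bigl(\psi-\sum_D\cE_{u'}(D)D\Bigr)\\
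&+\sum_D\Bigl(a(D)+\sum_e\ell_ew(\bg_e)+\frac1b\cE_{u'}(D)-1\Bigr)D.
\end{align*}
The first term is big. The next three are pseudoeffective, by Proposition \ref{bog}, Corollary \ref{hcor} and Proposition \ref{hodge}. The last is effective by Theorem \ref{key}. So $K_Y$ is big. Every lower bound we imposed on $b$ depended only on $n$.
\end{proof}

\begin{cor}\label{locus}
For $n\ge5$ and large $g$, every irreducible component of the locus in $\mathcal M_g$ of curves admitting an odd cover of degree $n$ is of general type.
\end{cor}

\begin{proof}
An odd cover has primitive monodromy, so it has no intermediate covers. By the Castelnuovo--Severi inequality, for $g>(n-1)^2$ it is the only map of degree $n$ from its source to $\P^1$, up to automorphisms of the target. Hence $\Ho_{n,g}\to\mathcal M_g$ is injective.
\end{proof}

\section{Low degree and Theorem \ref{low}.}

An odd cover of degree three has the form $y^3=\prod(x-x_i)^{\pm1}$, so that case is clear. We treat degree four by writing a cover as a Lagrangian subbundle of a symplectic bundle.

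\subsection{Equianharmonic quartics.}
Let $I$ and $J$ be the invariants of degrees two and three of a binary quartic. We recall three classical facts.
\begin{enumerate}
\item The quadric $Q=\{I=0\}\subset\P^4$ is the Lagrangian Grassmannian of ${\rm Sym}^3\C^2$, equivariantly for ${\rm PGL}_2$.
\item On $Q$, the discriminant is a constant times $J^2$, and the cubic resolvent is $z^3={\rm const}\cdot J$. The stabilizer of a point of $Q$ with $J\ne0$ is $A_4$, permuting the four roots.
\item The cubic $J$ vanishes to order two along the curve of fourth powers.
\end{enumerate}

\subsection{From a cover to a Lagrangian subbundle.}
Take a very general cover in a component of $\Ho_{4,g}$. Identify its four sheets with the roots of a quartic as in (2). This embeds the unramified part of the cover in a flat $\P^1$-bundle.

Near a branch point $t=0$, choose a flat coordinate $z$ such that the three ramified sheets are given by $z^3=1$ and $y=t^{1/3}z$ is single valued. Extend the bundle using $y$. The fourth sheet lies at $\infty$ or at $0$, so the quartic is
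\[y^3-t\qquad\text{or}\qquad y(y^3-t).\]
In the first case $J$ has a simple zero. In the second, $J$ has a double zero and the quartic specializes to a fourth power.

Let $b_1$ and $b_2$ be the numbers of branch points of the two kinds. The two kinds correspond to the two classes of $3$-cycles in $A_4$. After renumbering the sheets by a transposition, if necessary, we have $b_2\le b_1$.

Write the $\P^1$-bundle as the projectivization of a rank two bundle $F$. Then $W={\rm Sym}^3F$ has a symplectic form with values in $M=(\det F)^3$. By (1), the family of quartics is a Lagrangian subbundle $L\subset W$. Counting the zeros of $J$ gives $3(\deg M-\deg L)=b_1+2b_2$. Hence
\[\delta:=\deg M-\deg L-b_2=\frac{b_1-b_2}3\ge0.\]

The subbundle $L$ is preserved by the logarithmic projective connection on $W$, also when the branch points move. Its fiber is a two-dimensional representation of the binary tetrahedral group in which the center acts by $-1$. Such a representation is irreducible. By Lemma \ref{gap},
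\[L=\cO(-k)\oplus\cO(-l),\qquad k\le l\le k+1.\]

\subsection{The parametrization.}

\begin{proof}[Proof of Theorem \ref{low}]
Fix $F$, $b_2$, $k$ and $l$. We recover $L$ by three successive choices.

First choose $b_2$ points of the ruled surface, in distinct fibers. Their fourth powers determine Lagrangian planes in those fibers of $W$. Let $W'\subset W$ be the sheaf of sections taking values in these planes. It is a symplectic bundle with values in $M(-b_2)$. For our cover we have $L\subset W'$ and $W'/L\cong L(\delta)$. So $H^1(W'(k))=0$.

Next choose a nowhere vanishing section of $W'(k)$, spanning a line subbundle $L_1$. Put $W''=L_1^\perp/L_1$. For our cover we take $L_1=\cO(-k)\subset L$. Then $W''$ is an extension of $\cO(\delta-k)$ by $\cO(-l)$, so $H^1(W''(l))=0$.

Finally choose a nowhere vanishing section of $W''(l)$. Together with $L_1$, it spans a Lagrangian subbundle of $W'$.

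Where the two groups $H^1$ vanish, these choices form an open subset of a tower of vector bundles over a rational variety. This open subset contains a point giving our cover. Shrink it around this point so that three further open conditions hold: the Lagrangian is a subbundle of $W$, the order of $J$ at each of the $b_2$ chosen fibers is exactly two, and all other zeros of $J$ are simple. The second condition is open because, by (3), that order is always at least two.

By (2), each resulting family of quartics defines a cover with monodromy in $A_4$, branched only over the $b_1+b_2$ zeros of $J$. The cubic resolvent is totally ramified at each of them, so every local monodromy is a $3$-cycle.

We obtain a morphism from a rational variety to $\Ho_{4,g}$ whose image contains our cover. There are countably many choices of $(F,b_2,k,l)$, and the cover was very general. Hence one of these morphisms dominates the given component.
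\end{proof}

\section{Further directions and open questions.}

Our value of $g_0(n)$ is very large, because the error term in Proposition \ref{bog} grows with the dimensions of the representations of $A_n$. That term would largely disappear if the bundles $E_\rho$ were known to be balanced.

\begin{question}
Is the least possible $g_0(n)$ bounded by a polynomial in $n$? What is the largest genus for which $\Ho_{5,g}$ has a uniruled component?
\end{question}

The two inequalities of section 3 have analogues for any finite group and any branching data. The facts special to $3$-cycles are the estimates of Proposition \ref{table} and the choice of charges. For elements of order three and large support, a triple with product $1$ can have very small variance, and our argument does not apply.

\begin{question}
Fix $n\ge5$. Are all but finitely many components of Hurwitz spaces of $A_n$-covers of $\P^1$, with arbitrary local monodromies, of general type?
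\end{question}

\end{document}
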